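\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}[1]{\langle #1\rangle}

\begin{document}

\title{On $\tau$-tilting finiteness of blocks of $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the $\tau$-tilting finite blocks of the $q$-Schur algebra $S_q(n,r)$ for all $n$, $r$ and $q\neq0$, in every characteristic. The case $q=1$ solves a problem of Aoki and Wang. As a consequence, we list all $\tau$-tilting finite $q$-Schur algebras.
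\end{abstract}
\maketitle

\section{Introduction}

We work over an algebraically closed field $\F$ of characteristic $p\geqslant0$. An algebra is \emph{$\tau$-tilting finite} if it has finitely many basic support $\tau$-tilting modules in the sense of Adachi, Iyama and Reiten \cite{AIR}. By Demonet, Iyama and Jasso \cite{DIJ}, this holds exactly when it has finitely many \emph{bricks}, that is, modules with endomorphism ring $\F$.

Wang \cite{W} decided this property for the classical Schur algebras $S(n,r)$ outside four families, and Aoki and Wang \cite{AW} settled those families. A $\tau$-tilting infinite Schur algebra can still have $\tau$-tilting finite blocks. Aoki and Wang classified these blocks for $n=2$, and posed the classification for arbitrary $n$ as a problem. They also mentioned the $q$-Schur algebras $S_q(n,r)$ as work in progress. Here we solve their problem, for all $q$-Schur algebras at once.

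Let $q\in\F^\times$, and let $e\geqslant 2$ be minimal with $1+q+\dots+q^{e-1}=0$. We assume that $e$ exists, since otherwise $S_q(n,r)$ is semisimple. For $q=1$ we have $e=p$ and $S_q(n,r)=S(n,r)$. The simple $S_q(n,r)$-modules are labeled by the set $\Omega(n,r)$ of partitions of $r$ with at most $n$ parts. Display $\lambda\in\Omega(n,r)$ on an abacus with $e$ runners, using exactly $n$ beads, at the positions $\lambda_i+n-i$. Let $b_0,\dots,b_{k-1}$ be the numbers of beads on the \emph{non-empty} runners, from left to right, and let $w$ be the $e$-weight of $\lambda$. We call $(b_0,\dots,b_{k-1};w)$ the \emph{type} of the block containing $\lambda$, and we call the block \emph{primitive} if $k\geqslant2$. Put
\[
c_0=\infty,\qquad c_2=4,\qquad c_p=p\quad\text{for odd primes }p.
\]

\begin{theorem}\label{main}
A primitive block of $S_q(n,r)$ of type $(b_0,\dots,b_{k-1};w)$ is $\tau$-tilting finite if and only if one of the following holds.
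\begin{enumerate}
\item $w\leqslant1$.
\item $w=2$, $k=2$ and $\min\{b_0,b_1\}=1$.
\item $n=2$ and $w\leqslant c_p$.
\end{enumerate}
\end{theorem}

This determines all blocks. Indeed, a non-primitive block is either simple or Morita equivalent to an explicit primitive block of a classical Schur algebra with the same $n$; see Proposition \ref{blocks}. For primitive blocks with $n\geqslant3$, the answer depends on the type alone. We also obtain the following extension of the main results of \cite{W,AW}.

\begin{corollary}\label{cor}
Let $n\geqslant2$. Then $S_q(n,r)$ is $\tau$-tilting finite if and only if one of the following holds.
\begin{enumerate}
\item $n\geqslant3$ and $r<2e$; or $e=3$ and $(n,r)=(3,7),(3,8)$; or $e=2$ and $(n,r)=(3,4),(3,5),(4,5)$.
\item $n=2$ and $r<e(c_p+1)$, where $e\geqslant3$ or $r$ is even.
\item $n=2$, $e=2$, $r$ is odd, and either $p=0$ or $r<2p(c_p+1)$.
\end{enumerate}
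\end{corollary}

To prove that a block is $\tau$-tilting infinite, we use blockwise versions of the two reductions in \cite[\S2.3]{W}, and then look for Euclidean subquivers, as was done in \cite{W} and, for Hecke algebras, by Ariki, Lyle and Speyer \cite{ALS}. The quivers change with the characteristic. We avoid this difficulty by showing that $\tau$-tilting infiniteness survives reduction modulo $p$, so that only quantum blocks in characteristic zero have to be examined. From \cite{AW} we use only the classification for $q=1$ and $n=2$.

Section \ref{s2} collects the background and proves the reductions. Section \ref{s3} treats the $\tau$-tilting finite blocks, including all blocks with $n=2$. Section \ref{s4} treats the remaining blocks and completes the proofs.

\section{Preliminaries}\label{s2}

Modules are finite-dimensional right modules unless stated otherwise. We write $[i_1i_2\cdots i_s]$ for the path $i_1\to i_2\to\dots\to i_s$ in a quiver without multiple arrows. The \emph{double} of a graph has one arrow in each direction along every edge.

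\subsection{$\tau$-tilting theory}

A complex $T=(P^{-1}\xrightarrow{d}P^0)$ of projective modules is \emph{two-term presilting} if the map
\begin{equation}\label{presilt}
\End(P^0)\oplus\End(P^{-1})\longrightarrow\Hom(P^{-1},P^0),\qquad(f,g)\longmapsto fd-dg
\end{equation}
is surjective. Such complexes are considered up to homotopy equivalence. The class of $T$ in $K_0(\mathsf{proj}\,A)$ is $[P^0]-[P^{-1}]$.

\begin{proposition}[\cite{AIR,DIJ,Mi}]\label{facts}
Let $A$ be a finite-dimensional algebra.
\begin{enumerate}
\item $A$ is $\tau$-tilting finite if and only if it has finitely many bricks, if and only if it has finitely many indecomposable two-term presilting complexes.
\item A two-term presilting complex is determined by its class. If $A$ is $\tau$-tilting finite, every element of $K_0(\mathsf{proj}\,A)$ is the class of such a complex.
\item Quotients and idempotent truncations of a $\tau$-tilting finite algebra are $\tau$-tilting finite.
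\item Preprojective algebras of Dynkin type are $\tau$-tilting finite.
\end{enumerate}
\end{proposition}

A central nilpotent element acts as zero on every brick. We use this form of the reduction of Eisele, Janssens and Raedschelders \cite{EJR} without further comment.

\subsection{The $q$-Schur algebra and its blocks}

The following facts can be found in \cite{Do2}. The algebra $S_q(n,r)$ is quasi-hereditary, with a duality fixing the simple modules. We write $\Delta(\lambda)$ for the Weyl module with top $L(\lambda)$. The number $d_{\lambda\mu}=[\Delta(\lambda):L(\mu)]$ vanishes unless $\mu\trianglelefteq\lambda$. The quiver has no loops and no arrows between incomparable weights. For $\mu\triangleleft\lambda$, the number of arrows in either direction is the multiplicity of $L(\mu)$ in the top of $\rad\,\Delta(\lambda)$.

The $S_q(n,r)$-modules are the polynomial modules of degree $r$ for the Dipper--Donkin quantum general linear group $G$, and they are closed under extensions of $G$-modules. Let $G_1$ be the Frobenius kernel and $\bar G=\mathsf{GL}_n(\F)$. We write $\bar L(\sigma)$ for the simple $\bar G$-modules and $(-)^{\Fr}$ for the Frobenius twist. Suppose that $\lambda$ is \emph{$e$-restricted}, that is, $\lambda_i-\lambda_{i+1}<e$ for $1\leqslant i\leqslant n$, with $\lambda_{n+1}=0$. Then the projective cover of $L(\lambda)$ is injective, and Steinberg's theorem gives
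\begin{equation}\label{steinberg}
L(\lambda+e\sigma)\simeq L(\lambda)\otimes\bar L(\sigma)^{\Fr}.
\end{equation}

\begin{proposition}[\cite{Do1,Cox}]\label{blocks}
The partitions in $\Omega(n,r)$ with a given $e$-core $\kappa$ label the simple modules of a direct factor $B$ of $S_q(n,r)$. Let $(b_0,\dots,b_{k-1};w)$ be their common type.
\begin{enumerate}
\item If $k\geqslant2$, then $B$ is a block.
\item If $k=1$, then $M\mapsto L(\kappa)\otimes M^{\Fr}$ is an equivalence $\mathsf{mod}\,S(n,w)\to\mathsf{mod}\,B$. It sends $\bar L(\sigma)$ to $L(\kappa+e\sigma)$.
\end{enumerate}
\end{proposition}

In (2), $L(\kappa)$ is a Steinberg module, which is simple and injective over $G_1$, and $\Hom_{G_1}(L(\kappa),-)$ is a quasi-inverse. Since $w<r$ unless $r=0$, repeated use of (2) takes any non-primitive block to a simple algebra or to a primitive block of a classical Schur algebra.

In a primitive block we delete the empty runners. If the non-empty runners are $\rho_0<\dots<\rho_{k-1}$, position $ae+\rho_i$ is renamed $ak+i$. This preserves the order of positions and turns translation by $e$ into translation by $k$. A weight of the block thus becomes a set $X$ of non-negative integers, with $b_i$ elements congruent to $i$ modulo $k$. We write, for example, $630$ for $\{6,3,0\}$.

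We next recall the Jantzen sum formula \cite[II.8]{Ja}, \cite{JM1}. If $q\neq1$, put $\cO=\F[[t]]$ and $\hat q=q+t$. If $q=1$, let $\cO$ be the ring of Witt vectors of $\F$ and put $\hat q=1$. Let $v$ be the valuation of $\cO$, and set $\nu_h=v(1+\hat q+\dots+\hat q^{he-1})$. Then $\nu_h=1$ if $p\nmid h$, and $\nu_h\geqslant2$ if $p\mid h$. The contravariant form over $\cO$ defines a filtration $\Delta(X)\supset\Delta(X)^1\supseteq\Delta(X)^2\supseteq\cdots$ with $\Delta(X)^1=\rad\,\Delta(X)$ and self-dual layers. In the Grothendieck group,
\begin{equation}\label{jantzen}
J(X):=\sum_{i\geqslant1}\Delta(X)^i=-\sum_{\substack{x,y\in X,\ h\geqslant 1\\ hk<x-y}}\nu_h\,\chi(X;x,y,h).
\end{equation}
To obtain $\chi(X;x,y,h)$, list $X$ in decreasing order and replace $x$ by $x-hk$ and $y$ by $y+hk$. If an entry is now repeated, the term is zero. Otherwise it is the Weyl module of the new set, multiplied by the sign of the permutation which sorts the sequence. Let $j_{XY}$ be the multiplicity of $L(Y)$ in $J(X)$. For $X\neq Y$ we have $d_{XY}\leqslant j_{XY}$, and the two numbers vanish together.

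Suppose that all decomposition numbers of a block are at most $1$. Its basic algebra $A$ lifts to a quasi-hereditary $\cO$-order $A_\cO$ with primitive idempotents $\eps_X$. Whenever $d_{XY}=1$, choose $u_{XY}\in\eps_XA_\cO\eps_Y$ and $u_{YX}\in\eps_YA_\cO\eps_X$ whose images generate the $Y$-components of the right and left Weyl lattices of highest weight $X$. Take $u_{XX}=\eps_X$. The heredity chain shows that
\begin{equation}\label{basis}
\{u_{YX}u_{XZ}\mid d_{XY}=d_{XZ}=1\}
\end{equation}
is a basis of $A_\cO$, and hence gives a basis of $A$. Let $\omega_X$ be the character of the Weyl lattice of highest weight $X$. By the definition of the Jantzen filtration,
\begin{equation}\label{gram}
v\bigl(\omega_X(u_{YX}u_{XY})\bigr)=v\bigl(\omega_X(u_{XY}u_{YX})\bigr)=j_{XY}.
\end{equation}

Finally, we need a known bound in characteristic zero. For Hecke algebras it is due to Richards \cite{Ri} and Fayers \cite{Fa}, and it passes to $q$-Schur algebras by adding an empty runner \cite{JM2}. See also \cite{ST,Low}.

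\begin{proposition}\label{multfree}
If $p=0$, all decomposition numbers in a block of $S_q(n,r)$ with $w\leqslant3$ are at most $1$.
\end{proposition}

\subsection{Reduction theorems}

We begin with the blockwise versions of the reductions in \cite[\S2.3]{W}.

\begin{lemma}\label{reduction}
Let $B$ be a primitive block of $S_q(n,r)$ of type $(b_0,\dots,b_{k-1};w)$.
\begin{enumerate}
\item[(T)] Suppose that $(b_1,\dots,b_{k-1},b_0-1)$ has at least two non-zero entries. Then an idempotent truncation of $B$ is Morita equivalent to a block of type $(b_1,\dots,b_{k-1},b_0-1;w)$, where a zero entry is omitted. If $w<b_0$, then $B$ itself is Morita equivalent to this block.
\item[(Q)] If $w\geqslant b_0$, then a quotient of $B$ is Morita equivalent to a block of type $(b_1,\dots,b_{k-1},b_0;w-b_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two facts from \cite[\S4.2]{Do2}. First, $S_q(n-1,r)$ is an idempotent truncation of $S_q(n,r)$, and the surviving simple modules are those with $\lambda_n=0$. Second, tensoring with the determinant identifies $\mathsf{mod}\,S_q(n,r-n)$ with the category of $S_q(n,r)$-modules whose composition factors all satisfy $\lambda_n\geqslant1$. The latter is the module category of a quotient algebra.

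Work on the original abacus with $e$ runners. If runner $0$ is empty, every weight of $B$ has $\lambda_n\geqslant1$. We may then subtract $1$ from all positions without changing the type or the Morita class. So assume that runner $0$ carries $b_0$ beads.

The weights with $\lambda_n=0$ are those with a bead at $0$. Deleting this bead and subtracting $1$ from the other positions gives the type in (T). If $w<b_0$, every weight has a bead at $0$. For the weights with no bead at $0$, subtracting $1$ moves the $b_0$ beads on runner $0$ to runner $e-1$ and raises each of them by one row. This gives (Q).
\end{proof}

The next lemma rests on the lifting of presilting complexes over complete local rings, which is well known; see \cite{Rick,Ki}.

\begin{lemma}\label{special}
Let $R$ be a complete discrete valuation ring with residue field $\F$, and let $K$ be an algebraic closure of its fraction field. Let $\Lambda$ be an $R$-algebra which is free of finite rank. Assume that the natural map
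\[
\varphi:K_0(\mathsf{proj}\,\Lambda_\F)\simeq K_0(\mathsf{proj}\,\Lambda)\longrightarrow K_0(\mathsf{proj}\,\Lambda_K)
\]
is surjective. If $\Lambda_\F$ is $\tau$-tilting finite, then so is $\Lambda_K$.
\end{lemma}

\begin{proof}
Let $T$ be a two-term presilting complex over $\Lambda_\F$. Lifting its terms and its differential gives a two-term complex $\hat T$ of projective $\Lambda$-modules. For any such lift, the map \eqref{presilt} is surjective by Nakayama's lemma. Hence $\hat T_K$ is presilting, with class $\varphi[T]$.

Let $T_1,\dots,T_s$ be the indecomposable two-term presilting complexes over $\Lambda_\F$, and fix lifts $\hat T_i$. Let $U$ be an indecomposable two-term presilting complex over $\Lambda_K$. By Proposition \ref{facts}(2), there is a presilting complex $T=\bigoplus T_i^{a_i}$ with $\varphi[T]=[U]$. Then $\bigoplus(\hat T_i)_K^{a_i}$ is presilting of class $[U]$, so it is isomorphic to $U$. Thus $U$ is one of the finitely many indecomposable summands of $\bigoplus_i(\hat T_i)_K$.
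\end{proof}

\begin{proposition}\label{charzero}
Let $p>0$, and let $B$ be a primitive block of $S_q(n,r)$. There is a block $B^0$ of the same type, of a quantum Schur algebra in characteristic zero, such that $B$ is $\tau$-tilting infinite whenever $B^0$ is.
\end{proposition}

\begin{proof}
Choose a complete discrete valuation ring $R$ of characteristic zero, with residue field $\F$, containing a primitive $e$-th root of unity $\zeta$ which lifts $q$. For $q\neq1$ the Witt vectors suffice, and for $q=1$ we adjoin a primitive $p$-th root of unity to them. The block idempotent of $B$ lifts to $S_\zeta(n,r)$ over $R$, and defines an order $\Lambda$ with $\Lambda_\F=B$. By Proposition \ref{blocks}, $B^0:=\Lambda_K$ is the block with the same set $\Gamma$ of weights.

Both decomposition matrices are unitriangular. Hence $P\mapsto(\dim\Hom(P,\Delta(X)))_{X\in\Gamma}$ identifies both $K_0(\mathsf{proj}\,B)$ and $K_0(\mathsf{proj}\,B^0)$ with $\mathbb Z^\Gamma$. The Weyl modules are defined over $R$, so these identifications commute with $\varphi$. Now apply Lemma \ref{special}.
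\end{proof}

\subsection{Strategy on $\tau$-tilting infinite blocks}

If the quiver of an algebra contains the double of a $4$-cycle, or of a star with four leaves, then the algebra is $\tau$-tilting infinite \cite[\S2.4]{W}. Indeed, its basic algebra then has a hereditary quotient of type $\tilde A_3$ or $\tilde D_4$ with bipartite orientation.

To find such subquivers we use bead moves. Write $X\to Y$ if $Y$ is obtained by moving two beads $x,y\in X$ on \emph{different} runners to vacant positions $x-hk$ and $y+hk$, where $0<hk<x-y$. Call this move a \emph{cover} if no chain of two or more moves leads from $X$ to $Y$.

\begin{lemma}\label{arrows}
Let $p=0$, and let $X,Y$ be weights in a primitive block with $w\leqslant3$.
\begin{enumerate}
\item If $j_{XY}=1$, the quiver has arrows in both directions between $X$ and $Y$.
\item If $X\to Y$ is a cover, then $j_{XY}=1$.
\end{enumerate}
\end{lemma}

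\begin{proof}
(1) The layer $\Delta(X)^1/\Delta(X)^2$ contains $L(Y)$. It is self-dual, and it is multiplicity-free by Proposition \ref{multfree}. It is therefore semisimple, so $L(Y)$ lies in the top of $\rad\,\Delta(X)$.

(2) All $\nu_h$ equal $1$. If $x$ and $y$ lie on the same runner, their terms in \eqref{jantzen} cancel under $h\leftrightarrow(x-y)/k-h$. Thus $J(X)=\sum_{X\to Z}\pm\Delta(Z)$. By induction, $d_{ZY}\neq0$ with $Z\neq Y$ forces a chain of moves from $Z$ to $Y$. For a cover, only $Z=Y$ contributes to $j_{XY}$. Hence $j_{XY}=\pm1$, and this number is non-negative.
\end{proof}

\section{$\tau$-tilting finite blocks}\label{s3}

\subsection{Weight at most one, and the case $n=2$}

\begin{proposition}\label{line}
A primitive block is $\tau$-tilting finite if $w\leqslant1$, or if $n=2$ and $p=0$.
\end{proposition}

\begin{proof}
For $w=0$ the block is simple. For $w=1$, let $t_0<\dots<t_{k-1}$ be the positions of the last beads on the runners of the core, and obtain $X_i$ by moving $t_i$ to $t_i+k$. For $n=2$, put $X_i=\{w+1+i,w-i\}$ for $0\leqslant i\leqslant w$. In both cases these are all the weights, and \eqref{jantzen} reads
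\[
J(X_i)=\Delta(X_{i-1})-\Delta(X_{i-2})+\Delta(X_{i-3})-\cdots.
\]
By induction, $\rad\,\Delta(X_i)=L(X_{i-1})$ for $i\geqslant1$. So the quiver of the basic algebra $A$ is the double of a line. By \eqref{basis}, $\rad^2A$ is spanned by the cycles $[i,i+1,i]$. Every arrow annihilates these cycles on both sides, so they are central. Every brick is thus a module over $A/\rad^2A$, which is a quotient of a preprojective algebra of Dynkin type.
\end{proof}

Let $p>0$. The classification in \cite{AW}, combined with \cite[Theorem 13]{EH}, says that
\begin{equation}\label{aw}
\begin{gathered}
\text{a block of $S(2,r)$ is $\tau$-tilting finite if and only if}\\
\text{it has at most $c_p+1$ simple modules.}
\end{gathered}
\end{equation}
It is noted in \cite{AW} that the quantum case with $n=2$ can be reduced to the classical one by work of Erdmann and Nakano \cite{EN}. We prove the precise statement that we need.

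\begin{proposition}\label{ranktwo}
Let $p>0$. A primitive block $B$ of $S_q(2,r)$ of weight $w$ is Morita equivalent to the block of $S(2,pw)$ with empty core. In particular, $B$ is $\tau$-tilting finite if and only if $w\leqslant c_p$.
\end{proposition}

\begin{proof}
In this proof we label $G$-modules by the bead positions $(\lambda_1+1,\lambda_2)$ on the original abacus, allowing negative entries. After a determinant twist, the non-empty runners are $0$ and $d$, where $0<d<e$. Put $L_0=L(d,0)$ and $L_1=L(e,d)$. Let $\mathcal C$ be the category of rational $G$-modules, of arbitrary dimension, whose composition factors have the form $L_i\otimes\bar L(\sigma)^{\Fr}$. Then $\mathsf{mod}\,B$ consists of the finite-dimensional objects whose composition factors satisfy $\sigma\in\Omega(2,w-i)$. We show that $\mathcal C$, with this labeling of its simple objects, does not depend on $q$ or $d$.

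Let $V$ be the natural $\bar G$-module. Let $Q_0$ and $Q_1$ be the indecomposable tilting modules with labels $(e,d-e)$ and $(e+d,0)$. By \cite[\S\S3.3--3.4]{Do2}, $Q_i$ restricts to the injective hull and projective cover of $L_i$ over $G_1$. The composition factors of $Q_0$ and $Q_1$, from top to socle, are
\[
L_0,\ L_1\otimes(V^*)^{\Fr},\ L_0\qquad\text{and}\qquad L_1,\ L_0\otimes V^{\Fr},\ L_1.
\]
Consider the $\bar G$-modules $H_{ij}=\Hom_{G_1}(Q_i,Q_j)$. Exactness of $\Hom_{G_1}(Q_i,-)$ gives $H_{01}\simeq V$ and $H_{10}\simeq V^*$. It also shows that $H_{ii}$ is spanned by the identity and a $G$-endomorphism $z_i$ with $z_i^2=0$. Each $z_i$ annihilates the simple modules $H_{01}$ and $H_{10}$, since it acts on them by nilpotent $\bar G$-endomorphisms.

The algebra $H=\bigoplus H_{ij}$ is the basic algebra of a block of $G_1$, so it is self-injective. Hence the two composition maps $H_{01}\otimes H_{10}\to\F z_i$ are non-zero, as otherwise an indecomposable projective $H$-module would have a non-simple socle. These maps are $\bar G$-equivariant, so after rescaling the $z_i$ both are the evaluation pairing. Therefore $H$, as an algebra with $\bar G$-action, does not depend on $q$ or $d$.

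For a finite-dimensional $G$-module $N$ and a rational $\bar G$-module $I$, we have
\[
\Hom_G(N,Q_i\otimes I^{\Fr})\simeq\Hom_{\bar G}(\Hom_{G_1}(N,Q_i)^*,I).
\]
So, if $I$ is the injective hull of $\bar L(\sigma)$, then $Q_i\otimes I^{\Fr}$ is the injective hull of $L_i\otimes\bar L(\sigma)^{\Fr}$. Moreover,
\[
\Hom_G(Q_i\otimes I^{\Fr},Q_j\otimes I'^{\Fr})\simeq\Hom_{\bar G}(I,H_{ij}\otimes I'),
\]
with composition induced by that of $H$. Thus the category of injective objects of $\mathcal C$ does not depend on $q$ or $d$, and this category determines $\mathcal C$. Taking $q=1$ and $d=1$ proves the first assertion. The second follows from \eqref{aw}, since $B$ has $w+1$ simple modules.
\end{proof}

\subsection{Blocks with four simple modules}

Let $B$ have type $(2,1;2)$, or type $(1,m;2)$ with $m\geqslant2$. It has four weights, which we call $1,2,3,4$. In type $(2,1;2)$ they are $421$, $430$, $520$, $610$, in this order. In type $(1,m;2)$ they are obtained from the core $\{0,1,3,\dots,2m-1\}$ as follows:
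\[
\begin{array}{ll}
1:\ 0\mapsto4, & 2:\ 0\mapsto2,\ \ 2m-1\mapsto2m+1,\\
3:\ 2m-3\mapsto2m+1,\qquad & 4:\ 2m-1\mapsto2m+3.
\end{array}
\]
Formula \eqref{jantzen} gives $J(1)=0$, $J(2)=\Delta(1)$, $J(3)=\Delta(2)+\nu_2\Delta(1)$ and
\begin{equation}\label{J4}
J(4)=\begin{cases}
\nu_2\Delta(3)-\Delta(2)+(1-\nu_2)\Delta(1)&\text{in type }(2,1;2),\\
(\nu_2-1)\Delta(3)+\Delta(2)-\nu_2\Delta(1)&\text{in type }(1,m;2).
\end{cases}
\end{equation}
We describe a uniserial module by listing its composition factors from the top.

\begin{lemma}\label{weyl}
The projective cover $P_1$ of $L(1)$ has simple socle. All Weyl modules of $B$ are uniserial, with $\Delta(1)=1$, $\Delta(2)=2/1$ and $\Delta(3)=3/2/1$. The module $\Delta(4)$ is $4/3$ or $4/2$ if $p\neq2$, and is $4/2/3$ or $4/3/2$ if $p=2$.
\end{lemma}

\begin{proof}
For $p=0$, the composition factors follow from the sum formula and Proposition \ref{multfree}. In particular, $\rad\,\Delta(4)$ is $L(3)$ in type $(2,1;2)$ and $L(2)$ in type $(1,m;2)$.

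Each of the four weights has the form $\lambda+e\sigma$, where $\lambda$ is $e$-restricted and has vanishing Jantzen sum, so that $L(\lambda)=\Delta(\lambda)$ in every characteristic. For the weights $1,2,3,4$, the partition $\sigma$ is
\[
\varnothing,(1^2),(1),(2)\ \text{ in type }(2,1;2),\qquad
\varnothing,(1),(1^2),(2)\ \text{ in type }(1,m;2).
\]
Here $\lambda$ is the core when $|\sigma|=2$, and the lowest weight of a block of weight one when $|\sigma|=1$. The characters of these $\bar L(\sigma)$ do not depend on $p$, with one exception: for $p=2$, the characteristic zero character of $\bar L(2)$ is the sum of the characters of $\bar L(2)$ and $\bar L(1^2)$. By \eqref{steinberg}, the decomposition numbers are therefore those of characteristic zero, except that for $p=2$ the factors of $\Delta(4)$ are $4,3,2$ in both types.

The weight $1$ is $e$-restricted, so $P_1$ is injective and has socle $L(1)$. Its Weyl factors are $\Delta(1),\Delta(2),\Delta(3)$, and $\Delta(3)$ is a submodule. Hence $\Delta(3)=3/2/1$.

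Now let $p=2$, so that $\nu_2\geqslant2$, and suppose that $\rad\,\Delta(4)$ is semisimple. Then $u_{23}$ and $u_{32}$ both act as zero on $\Delta(4)$. Thus $\omega_4(u_{23}u_{32})=\omega_4(u_{32}u_{23})$ has valuation at least $2$. We obtain a contradiction from \eqref{basis} and \eqref{gram}.

In type $(2,1;2)$, write $u_{32}u_{23}=a_0\eps_3+a_1u_{34}u_{43}$ with $a_i\in\cO$. Applying $\omega_3$ gives $v(a_0)=j_{32}=1$. Applying $\omega_4$ gives $v(a_0)\geqslant2$, because $j_{43}=\nu_2$ by \eqref{J4}.

In type $(1,m;2)$, write $u_{21}u_{12}=a_0\eps_2+a_1u_{23}u_{32}+a_2u_{24}u_{42}$. Applying $\omega_2$ gives $v(a_0)=j_{21}=1$. Applying $\omega_4$ gives $v(a_0)\geqslant2$, because $d_{41}=0$ and $j_{42}=\nu_2$.
\end{proof}

\begin{proposition}\label{four}
A primitive block with $w=2$, $k=2$, $\min\{b_0,b_1\}=1$ and $n\geqslant3$ is $\tau$-tilting finite.
\end{proposition}

\begin{proof}
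By Lemma \ref{reduction}(T), a block of type $(m,1;2)$ with $m\geqslant3$ is Morita equivalent to one of type $(1,m-1;2)$. So we may assume that Lemma \ref{weyl} applies. Let $A$ be the basic algebra. Its quiver is the double of the tree with edges $12$, $23$ and $4i$, where $L(i)$ is the top of $\rad\,\Delta(4)$.

\emph{Step 1: relations.} In the basis \eqref{basis} of $A$, we may take the $u_{XY}$ to be the paths along the composition series of the Weyl modules. Define $s=u_{24}u_{42}$ and $s'=u_{34}u_{43}$, or zero when the relevant factor does not occur in $\Delta(4)$. Let $c$ be the corresponding cycle at the socle of $\Delta(4)$. Explicitly,
\[
\begin{array}{c|cccc}
\Delta(4)&4/3&4/2&4/3/2&4/2/3\\\hline
s&0&[242]&[23432]&[242]\\
s'&[343]&0&[343]&[32423]\\
c&s'&s&s&s'
\end{array}
\]
The basis gives $\eps_1A\eps_4=\eps_4A\eps_1=0$ and $[4i4]=0$. It also gives scalars $x,y,z$ with
\[
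[323]=xs',\qquad[212]=y[232]+zs.
\]
If $y=0$, then $[1212]=0$, so the independent elements $[121]$ and $[12321]$ both lie in the socle of $P_1$. This contradicts Lemma \ref{weyl}. Hence $y\neq0$.

\emph{Step 2: central elements.} Every arrow annihilates $c$ on both sides, so $c$ is central. The element $\xi=[121]+y[232]+xys'$ is also central. Indeed,
\[
\xi[12]=y[1232]=[12]\xi,\qquad \xi[23]=xy[23]s'=[23]\xi.
\]
Furthermore $\xi[i4]=0=[i4]\xi$, because $\eps_iA\eps_4$ is spanned by the arrow $[i4]$. The opposite arrows are treated in the same way. Consequently, on every brick,
\[
c=[121]=[232]=[323]=[4i4]=0,\qquad[212]=zs.
\]

If $\Delta(4)$ is $4/3$ or $4/2$, all cycles of length two vanish on bricks. If $\Delta(4)=4/2/3$ and $z\neq0$, the relations above imply the preprojective relations of type $D_4$, after rescaling the arrows. In these cases Proposition \ref{facts}(4) applies. Two cases remain.

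\emph{Step 3: $\Delta(4)=4/3/2$.} Every brick is a module over the string algebra on the same quiver with relations $[121],[212],[232],[323],[434]$. A band cannot pass through $1$, since $[212]=0$. It then cannot pass through $2$, since $[323]=0$, nor through $3$, since $[434]=0$. So there are no bands, and this string algebra is representation-finite \cite{BR}.

\emph{Step 4: $\Delta(4)=4/2/3$ and $z=0$.} We count the bricks $M$ on the double of the star with center $2$ which satisfy
\[
[121]=[212]=[232]=[323]=[424]=[124]=[421]=0.
\]
Let $l\in\{1,3\}$, and suppose that $[2l]$ acts non-trivially. Its image lies in the socle of $M$, so $L(l)$ is not a quotient of the brick $M$. Thus $M_l=M_2[2l]$, and $[l2]$ acts as zero. The relations are stable under reversing paths. Passing to the dual of $M$ if necessary, we may therefore assume that $[32]$ acts as zero.

Let $N\subseteq M_2$ be the common kernel of $[21]$ and $[24]$. It contains the images of $[12]$ and $[42]$. Choose a complement $C$ of $N$ such that the kernel of $[23]$ is the sum of its intersections with $C$ and $N$. We can then write $M_3=M_3'\oplus M_3''$, with $N[23]\subseteq M_3'$ and $C[23]\subseteq M_3''$. So $M$ is obtained by taking direct sums of the vertex spaces in a representation
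\[
M_3''\longleftarrow C\longrightarrow M_4\longrightarrow N\longrightarrow M_3'
\]
with one further arrow, either $C\to M_1$ or $M_1\to N$. This representation is indecomposable because $M$ is. Both quivers have type $D_6$, so Gabriel's theorem leaves finitely many possibilities for $M$.
\end{proof}

\begin{remark}
For $q=1$ and $p=2$, the algebra $S(3,4)$ is a block of type $(2,1;2)$. The presentation of it recalled in \cite[\S4.4]{W} has $y=0$ in our notation, which Step 1 excludes, so one relation there appears to be misstated. Proposition \ref{four} confirms the conclusion of \cite{AW} for $S(3,4)$ without using that presentation.
\end{remark}

\section{$\tau$-tilting infinite blocks}\label{s4}

Call a primitive type \emph{large} if $n\geqslant3$ and it satisfies neither (1) nor (2) of Theorem \ref{main}. We show that all blocks of large type are $\tau$-tilting infinite. By Proposition \ref{charzero}, we may and do assume $p=0$ until \S\ref{final}.

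\subsection{Reduction to minimal types}

\begin{lemma}\label{minimal}
The operations {\rm(T)} and {\rm(Q)} reduce every large type to one of
\[
(1,a,b;2),\qquad(2,m;2),\qquad(1,m;3),\qquad(2,1;3),\qquad(2,1;4),
\]
where $a,b\geqslant1$ and $m\geqslant2$.
\end{lemma}

\begin{proof}
Both operations decrease $n+w$. Consider a large type from which neither produces a large type.

If $k\geqslant3$, then (T) forces $k=3$ and $b_0=1$, and (Q) then forces $w=2$. If $k=2$ and $w=2$, then $b_0,b_1\geqslant2$, and (T) forces $b_0=2$.

Let $k=2$ and $w\geqslant3$. By (T), either $b_0=1$ or $(b_0,b_1)=(2,1)$. The operation (Q) sends $(1,m;w)$ to $(m,1;w-1)$, and sends $(2,1;w)$ to $(1,2;w-2)$. So $w=3$ in the first case and $w\leqslant4$ in the second.
\end{proof}

\subsection{Weight two}

\begin{proposition}\label{weighttwo}
Blocks of types $(1,a,b;2)$ and $(2,m;2)$, with $m\geqslant2$, are $\tau$-tilting infinite.
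\end{proposition}

\begin{proof}
Let $t_0<\dots<t_{k-1}$ be the positions of the last beads on the runners of the core. The weights of the block are of three kinds:
\begin{itemize}
\item $\wt{ij}=\wt{ji}$ for $i\neq j$, obtained by adding $k$ to $t_i$ and to $t_j$;
\item $\wt{i}$, obtained by adding $2k$ to $t_i$;
\item $\wt{ii}$, obtained by adding $k$ to $t_i$ and to $t_i-k$, which exists only if $t_i\geqslant k$.
\end{itemize}
Directly from the definition, the moves are the following, where $i,j,l$ are distinct and the target is required to exist:
\begin{equation}\label{moves}
\begin{array}{lll}
\wt{ij}\to\wt{lj}\ \text{ if }t_l<t_i,&
\wt{ij}\to\wt{j}\ \text{ if }t_j+k<t_i,&
\wt{ij}\to\wt{jj}\ \text{ if }t_j-k<t_i,\\
\wt{i}\to\wt{ij}\ \text{ if }t_j<t_i+k,&
\wt{i}\to\wt{j}\ \text{ if }t_j<t_i,&
\wt{i}\to\wt{jj}\ \text{ if }t_j-k<t_i,\\
\wt{ii}\to\wt{ij}\ \text{ if }t_j+k<t_i,&
\wt{ii}\to\wt{j}\ \text{ if }t_j+k<t_i,&
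\wt{ii}\to\wt{jj}\ \text{ if }t_j<t_i.
\end{array}
\end{equation}

(1) In type $(2,m;2)$ with $m\geqslant3$, we have $t_0+2<t_1$. Each of $\wt1$ and $\wt{11}$ moves to $\wt{01},\wt0,\wt{00}$, the weight $\wt{01}$ moves to $\wt0,\wt{00}$, and there are no other moves. The four moves involving $\wt{01}$ are covers. By Lemma \ref{arrows}, the quiver contains the double of a star with four leaves.

(2) In type $(1,a,b;2)$, we have $k=3$ and $t_0=0$. Consider the following table.
\[
\begin{array}{l|c|c|c|c}
\text{condition}&X&\text{middle weights}&Z&W\\\hline
t_2<3&\wt1&\wt0,\ \wt{12}&\wt{02}&\wt{01}\\
t_1<3,\ \ t_1+3<t_2&\wt{12}&\wt1,\ \wt{02}&\wt0&\wt{01}\\
3<t_1,\ \ t_2<t_1+3&\wt{22}&\wt{11},\ \wt{02}&\wt{01}&\wt0\\
3<t_1,\ \ t_1+3<t_2&\wt{12}&\wt1,\ \wt{11},\ \wt{02}&\wt{01}&\wt0
\end{array}
\]
By \eqref{moves}, each row lists all the weights reachable from $X$, and every move between them goes to a strictly later column. Moreover, $X$ moves to each middle weight, and each middle weight moves to $Z$. These moves are therefore covers, and the quiver contains the double of a $4$-cycle. The table omits only the case $t_1<3<t_2<t_1+3$. This forces $(t_1,t_2)=(2,4)$, which is type $(1,2,1;2)$.

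(3) In types $(1,2,1;2)$ and $(2,2;2)$, let $(Y_1,Y_2,Y_3,Y_4)$ be, respectively,
\[
(5431,\ 6421,\ 7321,\ 7420)\qquad\text{and}\qquad(4321,\ 5320,\ 5410,\ 6310).
\]
In both cases \eqref{jantzen} gives $J(Y_1)=0$ and
\[
J(Y_2)=\Delta(Y_1),\qquad J(Y_3)=\Delta(Y_2)-\Delta(Y_1),\qquad J(Y_4)=\Delta(Y_3)+\Delta(Y_2).
\]
Hence $J(Y_2)=L(Y_1)$, $J(Y_3)=L(Y_2)$ and $J(Y_4)=L(Y_3)+2L(Y_2)+L(Y_1)$. By Lemma \ref{arrows}(1), the quiver contains the double of the $4$-cycle $Y_1,Y_2,Y_3,Y_4$.
\end{proof}

\subsection{Weights three and four}

\begin{proposition}\label{weightthree}
Blocks of types $(1,m;3)$ with $m\geqslant2$, $(2,1;3)$ and $(2,1;4)$ are $\tau$-tilting infinite.
\end{proposition}

\begin{proof}
In each case we find the double of a $4$-cycle in the quiver.

(1) In type $(1,m;3)$ with $m\geqslant3$, the weights correspond to the partitions $\sigma$ with $|\sigma|\leqslant3$. The odd runner displays $\sigma$, and the even bead is at $2(3-|\sigma|)$. Every vacant odd position is at least $2(m-|\sigma|)+1$, and so is larger than the even bead. The moves are therefore exactly the removals of rim hooks from $\sigma$. Removing a single box is a cover, and we obtain the $4$-cycle $(1),(2),(2,1),(1^2)$.

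(2) In type $(2,1;3)$, the weight $630$ moves only to $540$ and $621$. Each of these moves only to $432$, which admits no move. All four moves are covers.

(3) In type $(1,2;3)$, formula \eqref{jantzen} gives $J(532)=0$ and
\begin{align*}
J(541)&=\Delta(532),&J(631)&=\Delta(541)+\Delta(532),\\
J(721)&=\Delta(631)-\Delta(541),&J(730)&=\Delta(721)+\Delta(631)-\Delta(532).
\end{align*}
Using Proposition \ref{multfree}, we obtain
\begin{align*}
J(631)&=L(541)+2L(532),\qquad J(721)=L(631),\\
J(730)&=L(721)+2L(631)+L(541).
\end{align*}
Lemma \ref{arrows}(1) gives the $4$-cycle $541,631,721,730$.

(4) Consider type $(2,1;4)$, with non-empty runners $\rho_0<\rho_1$. Take linear duals of $G$-modules and tensor with a suitable power of the determinant. This is a contravariant equivalence, which acts on the labels of simple modules by $x\mapsto3e+\rho_1-x$ on the original abacus. After deleting the empty runners, the action is $x\mapsto7-x$. It sends the weights $632,641,650,740$ of our block to the weights $541,631,721,730$ of a block of type $(1,2;3)$. Extensions between simple polynomial modules can be computed over $G$, so the $4$-cycle in (3) gives one here.
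\end{proof}

\subsection{Proofs of the main results}\label{final}

The characteristic is now arbitrary.

\begin{proof}[Proof of Theorem \ref{main}]
For $n=2$, condition (3) includes (1) and (2), and the theorem follows from Propositions \ref{line} and \ref{ranktwo}. Let $n\geqslant3$. Blocks satisfying (1) or (2) are $\tau$-tilting finite by Propositions \ref{line} and \ref{four}. All other primitive blocks have large type. In characteristic zero they are $\tau$-tilting infinite by Lemmas \ref{reduction} and \ref{minimal}, together with Propositions \ref{facts}(3), \ref{weighttwo} and \ref{weightthree}. Proposition \ref{charzero} gives the same conclusion in characteristic $p>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $n\geqslant3$. If $r<2e$, every block has weight at most one. Such a block is $\tau$-tilting finite, since it is simple if it is not primitive. In the five exceptional cases in (1), every block has weight at most one or has type $(2,1;2)$, $(1,2;2)$ or $(3,1;2)$. So the algebras listed in (1) are $\tau$-tilting finite.

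As recalled in the proof of Lemma \ref{reduction}, $S_q(n,r)$ is an idempotent truncation of $S_q(n+1,r)$ and is Morita equivalent to a quotient of $S_q(n,n+r)$. For the converse it therefore suffices to give the following blocks of large type.
\[
\begin{array}{c|l|l|l}
e&(n,r)&\text{cores}&\text{types}\\\hline
\geqslant4&(3,2e),\,(3,2e+1),\,(3,2e+2)&\varnothing,\,(1),\,(1^2)&(1,1,1;2)\\
3&(3,6),\,(3,10),\,(3,11)&\varnothing,\,(1),\,(1^2)&(1,1,1;2),\,(2,1;3),\,(2,1;3)\\
3&(4,7),\,(4,8)&(1),\,(1^2)&(1,2,1;2),\,(2,2;2)\\
2&(3,6),\,(3,7),\,(3,8)&\varnothing,\,(1),\,\varnothing&(2,1;3),\,(1,2;3),\,(2,1;4)\\
2&(4,4),\,(5,5)&\varnothing,\,(1)&(2,2;2),\,(2,3;2)
\end{array}
\]

Let $n=2$, and write $r=ew+s$ with $0\leqslant s<e$. Suppose that $e\geqslant3$ or $r$ is even. There is then a primitive block of the maximal weight $w$, with core $(s)$ if $s<e-1$ and core $(e-2,1)$ if $s=e-1$. So $w\leqslant c_p$ is necessary. It is also sufficient. Indeed, a non-primitive block is Morita equivalent to a block of some $S(2,w')$ with $w'\leqslant w$. Such a block is simple if $p=0$, and is covered by \eqref{aw} if $p>0$.

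Finally, let $e=2$ and let $r$ be odd. By Proposition \ref{blocks}(2), $S_q(2,r)$ is Morita equivalent to $S(2,\frac{r-1}2)\times S(2,\frac{r-3}2)$, where the second factor is absent for $r=1$. This algebra is semisimple if $p=0$. For odd $p$, the previous paragraph with $q=1$ gives the condition $\frac{r-1}2<p(c_p+1)$, which is the one in (3). Let $p=2$. If $r\geqslant21$, one of the two degrees is even and at least $10$, so the algebra is $\tau$-tilting infinite. If $r\leqslant19$, both degrees are at most $9$, and the algebra is $\tau$-tilting finite by the previous paragraph and induction on $r$.
\end{proof}

\end{document}
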